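\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\cG}{\mathcal G}
\newcommand{\cP}{\mathcal P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cW}{\mathcal W}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\bG}{\mathbf G}
\newcommand{\bY}{\mathbf Y}
\newcommand{\Aa}{\mathbb A}
\newcommand{\GG}{\mathbb G}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\sh}{\mathrm{sh}}
\DeclareMathOperator{\spec}{Spec}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Isom}{Isom}
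\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\BT}{BT}

\begin{document}

\title{On Bruhat--Tits group schemes up to modification of the base}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be any connected reductive group over the function field of a variety $X$ in characteristic zero. We show that smooth affine models of $G$ prescribed along divisors of $X$, of any depth and in any relative position, extend to a smooth affine group scheme on a modification of $X$ which is parahoric along every exceptional divisor. We also show that any two parahoric models are joined, after modification, by a chain of elementary transformations. The starting point is a universal torsor on a quotient of a wonderful compactification.
\end{abstract}

\subjclass[2020]{14L15, 14M27, 20E42, 14L24}
\keywords{Bruhat--Tits group scheme, parahoric group, wonderful compactification, root stack, N\'eron blow-up}
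\maketitle
\tableofcontents

\section{Introduction}

Let $k$ be an algebraically closed field of characteristic zero, $X$ a normal variety over $k$ with function field $F$, and $G$ a connected reductive group over $F$. We do not assume that $G$ is split, or even isotropic. By a \emph{model} of $G$ we mean a smooth affine group scheme with an identification of its generic fibre with $G$. We construct
\begin{itemize}
\item models of $G$ on modifications of $X$, with prescribed behaviour along the divisors of $X$,
\item geodesics, and hence galleries, joining any two parahoric models,
\item a universal torsor, on a quotient of a De Concini--Procesi compactification, from which these models are obtained.
\end{itemize}

\subsection{Models and buildings}
Over a curve, a model of $G$ is built by choosing one on an open set and a local one at each remaining point. Bruhat--Tits theory \cite{BT} supplies the most useful local choices. These are the parahoric group schemes, indexed by the facets of a building, and the deeper group schemes attached to concave functions.

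In higher dimension the local models at the prime divisors still determine at most one model, but it is no longer clear that one exists. Pappas and Zhu \cite{PZ} treat a particular two-dimensional base. Balaji and Pandey construct such group schemes on wonderful embeddings in \cite{BP1}, and on general smooth bases in \cite{BP2,BP3}. They start from a split group and attach a concave function on its root system to each component of a normal crossing divisor.

On a fixed base some restriction on the local models is unavoidable. Three hyperspecial models of $\mathrm{PGL}_2$ along the coordinate planes of $\Aa^3$ need not come from any smooth group scheme (Remark \ref{threefold}). It is therefore natural to allow blow-ups in codimension at least two. One then has to choose models along the exceptional divisors, and these choices may call for further blow-ups. The question is whether the process can be made to stop with \emph{parahoric} models along all the new divisors. We prove that it can, with no hypothesis on $G$ or on the prescribed models.

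\subsection{Statement of main results}

\subsubsection{The extension theorem}
A \emph{weighted model} of $G$ is a reductive model on a root stack along a simple normal crossing (snc) divisor. Its invariant direct image gives a model $\BT(\bG)$ which is parahoric at every prime divisor (\S\ref{weighted}).

\begin{thm}\label{main}
Let $U\subset X$ be a smooth dense open subset and $\cG_U$ a reductive model of $G$ on $U$. Let $D_1,\dots,D_m$ be the prime divisors of $X$ contained in $X\setminus U$. For each $i$ let $\cP_i$ be any model of $G$ over $\cO_{X,D_i}$. Then there are a proper birational morphism $f:X'\to X$ and a model $\cG$ of $G$ on $X'$ with the following properties.
\begin{enumerate}
\item The map $f$ is an isomorphism over an open set containing $U$ and the generic points of the $D_i$. The variety $X'$ is smooth and $X'\setminus U$ is an snc divisor.
\item $\cG$ restricts to $\cG_U$ on $U$ and to $\cP_i$ on $\cO_{X,D_i}$.
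\item $\cG$ is parahoric at the generic point of every $f$-exceptional divisor.
\end{enumerate}
If all the $\cP_i$ are parahoric, one can also arrange that $\cG=\BT(\bG)$ for a weighted model $\bG$, and that the parahorics in {\rm(3)} are maximal.
\end{thm}

The $\cP_i$ may be group schemes of concave functions or Moy--Prasad group schemes, taken in unrelated apartments. By Cartier's theorem they may be any flat affine group schemes of finite type with generic fibre $G$. Taking $X$ proper, we see in particular that every reductive group scheme on a smooth variety extends to a parahoric group scheme on an snc compactification.

\subsubsection{The comparison of models}
Call a model on a smooth variety \emph{parahoric} if it is so at every prime divisor. Two parahoric models on the same variety differ by an \emph{elementary transformation} if they agree at all prime divisors but one, say $E$, and at $E$ one of the two facets lies in the closure of the other. There is then a homomorphism between them which is an isomorphism outside $E$.

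\begin{thm}\label{gallery}
Let $\cG_0,\cG_1$ be parahoric models of $G$ on smooth proper varieties $X_0,X_1$ with function field $F$. Then some smooth proper $X'$ dominating $X_0$ and $X_1$ carries a finite sequence of parahoric models such that
\begin{enumerate}
\item consecutive terms differ by an elementary transformation;
\item the first term agrees with $\cG_0$ at all prime divisors of $X_0$, and the last agrees with $\cG_1$ at all prime divisors of $X_1$.
\end{enumerate}
\end{thm}

Behind this is a global substitute for the building. The weighted models form a rationally convex subset of the product of the buildings of $G$ at all divisorial valuations, and this subset maps onto the rational points of each finite subproduct (Corollary \ref{building}).

\subsubsection{The universal case}
Both theorems rest on the following statement.

\begin{thm}\label{universal}
Let $M$ be an adjoint semisimple group with wonderful compactification $\bY$. Let $H\subset M$ be any reductive subgroup, possibly disconnected, acting on $\bY$ on the right. For a general ample line bundle,
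\[
M\subset \bY^{s}=\bY^{ss}.
\]
Hence $\cW=[\bY^s/H]$ is a smooth proper Deligne--Mumford stack which compactifies $M/H$ equivariantly, and the $H$-torsor $M\to M/H$ extends to $\cW$.
\end{thm}

We pull this torsor back to obtain the parahoric case of Theorem \ref{main}. Deeper models are then reached by N\'eron blow-ups. Their centres have to be flattened, and each flattening alters the earlier steps. We control this by working on the space of all factorizations $z=eu$ of the equation of a divisor.

\subsubsection{Related work and limitations}
The use of invariant direct images goes back to Edixhoven \cite{Ed} and Balaji--Seshadri \cite{BS}, and in higher dimension to \cite{BP1}. If neither $U$ nor the $\cP_i$ are prescribed, the existence of some weighted model follows from the reduction of torsors over fields to finite subgroups \cite{CGR} and Abhyankar's lemma. Kresch and Tschinkel \cite{KT} use root stacks and blow-ups to extend Brauer--Severi varieties. Over a discrete valuation ring, extension of maps over root stacks is studied in \cite{BIS}. Quotients of group compactifications by \emph{spherical} subgroups are studied by Ressayre \cite{Re}. The appendix is a variant of the purity lemma of Abramovich--Vistoli \cite{AV}.

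Unlike \cite{BP2,BP3}, we work only in characteristic zero. We use resolution of singularities, tameness of all ramification and Cartier's theorem. We do not assert that the fibres of our models are connected in codimension two or more.

\section{Preliminaries}

\subsection{Pairs and root stacks}\label{pairs}
A \emph{pair} $(X,D)$ is a smooth variety with a reduced snc divisor. We write $X_N$ for the stack obtained by taking an $N$-th root of each component of $D$. If the components meeting an open set $V\subset X$ have equations $t_1,\dots,t_n$, then
\[
X_N|_V=[\widetilde V/\mu],\qquad \widetilde V=\spec_V\cO_V[z_1,\dots,z_n]/(z_i^N-t_i),\qquad \mu=\mu_N^n .
\]
We call $\widetilde V$ a \emph{Kummer chart}. A \emph{modification} of $(X,D)$ is a pair $(X',D')$ with a proper birational map $f:X'\to X$ which is an isomorphism over $X\setminus D$ and has $D'=f^{-1}(D)$. It induces $X'_{N'}\to X_N$ whenever $N\mid N'$.

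We use three standard results.
\begin{itemize}
\item[(R)] Let $U$ be a dense open subset of a variety $X$, and $(U,\Delta)$ a pair. There is a proper birational $X'\to X$, an isomorphism over $U$, with $X'$ smooth and $(X'\setminus U)\cup\overline\Delta$ an snc divisor \cite[Theorem 10.45]{Ko}.
\item[(F)] A finite type morphism which is flat over an open set $U$ of a noetherian base has flat strict transform after a blow-up with centre outside $U$ \cite[5.2.2]{RG}.
\item[(B)] A proper birational morphism of algebraic spaces which is an isomorphism over $U$ is dominated by a blow-up with centre outside $U$ \cite[5.7.12]{RG}.
\end{itemize}

\subsection{Models and invariant direct images}

\begin{lem}\label{hartogs}
Let $\cG,\cG'$ be models of $G$ on a smooth variety or on a root stack. If the identity of $G$ extends to a map $\cG\to\cG'$ at every point of codimension one, it extends everywhere. In particular a model is determined by its restrictions in codimension one, and a model with prescribed restrictions exists if it exists \'etale locally.
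\end{lem}

\begin{proof}
The total space of $\cG$ is normal and flat over the base, so the map is defined outside codimension two. It extends because $\cG'$ is affine over the base. The last assertion follows by descent of affine morphisms.
\end{proof}

\begin{lem}\label{components}
Let $\cG$ be a model on a smooth variety $X$, and $E\subset X$ a prime divisor. There is an open subgroup $\cG'\subset\cG$, affine over $X$, which equals $\cG$ outside $E$ and has connected fibre at the generic point of $E$.
\end{lem}

\begin{proof}
Let $Z$ be the closure of the non-identity components of that fibre. It is a Cartier divisor in the regular scheme $\cG$, so $\cG'=\cG\setminus Z$ is affine over $X$. The inverse image of $Z$ under the multiplication $\cG'\times_X\cG'\to\cG$ is locally principal. If it were nonempty it would have a point of codimension at most one. By flatness this point would lie over a point of $X$ of codimension at most one, where $\cG'$ is a subgroup. So the inverse image is empty. The unit and the inverse are treated in the same way.
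\end{proof}

Let $\pi:X_N\to X$ be the projection and $\bG$ a smooth affine group scheme on $X_N$. Put $\pi_*\bG(T)=\bG(T\times_XX_N)$. On a Kummer chart,
\[
\pi_*\bG=\bigl(\Res_{\widetilde V/V}\bG\bigr)^{\mu}.
\]
This is a smooth affine group scheme \cite[\S\S2--3]{Ed}. It does not change if $\bG$ is pulled back to $X_{N'}$, and $\pi_*\pi^*\cG=\cG$.

\subsection{Parahoric group schemes}\label{parahoric}
We recall what we need from \cite{BT,KP}; see also \cite{BS,PR}. Let $v$ be a divisorial valuation of $F$. Let $K$ be the henselization of $F$ at $v$, with valuation ring $\cO$ and uniformizer $t$, and put $K_N=K(t^{1/N})$. Models of $G$ over $\cO$ and over the valuation ring of $v$ in $F$ are the same thing \cite[6.2, Proposition D.4]{BLR}.

Let $\cB_v$ be the reduced building of $G$ over $K$. For a Galois extension $L/K$, finite or unramified, it is the convex set of Galois fixed points in the building over $L$. Let $G(K^{\sh})^1$ be the subgroup on which all $K^{\sh}$-rational characters take unit values. A point $x\in\cB_v$ defines a model $\cG^1_x$, whose $\cO^{\sh}$-points form the stabilizer of $x$ in $G(K^{\sh})^1$. Its identity component $\cP_x$ is the \emph{parahoric} model. It depends only on the facet of $x$, and it is \emph{maximal} if $x$ is a vertex of $\cB_v$. An inclusion between the $\cO^{\sh}$-points of two models extends to a homomorphism \cite[1.7.6]{BT}.

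A point of $\cB_v$ is \emph{rational} if it has rational barycentric coordinates in the building over $K^{\sh}$. Every facet contains such a point. The rational points are exactly those which become hyperspecial over $K_N^{\sh}$ for sufficiently divisible $N$.

Reductive models correspond to hyperspecial points. Hence a reductive model $\bG$ on the $N$-th root stack of $\spec\cO$ is the same as a point $x\in\cB_v$ which is hyperspecial over $K_N^{\sh}$. In this case $\pi_*\bG=\cG^1_x$, because both are smooth and have the same $\cO^{\sh}$-points.

\subsection{Weighted models}\label{weighted}
Let $G_0$ be the split form of $G$ over $k$, so that $\Aut(G_0)=G_0^{\ad}\rtimes\mathrm{Out}(G_0)$. Let $\bG,\bG'$ be two forms of $G_0$ over a normal noetherian base. Then
\begin{equation}\label{out}
\text{the connected components of }\Isom(\bG,\bG')/\bG^{\ad}\text{ are finite \'etale over the base}
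\end{equation}
by \cite[X 5.14 and XXIV \S1]{SGA3}.

\begin{defi}
A \emph{weighted model} of $G$ on a pair $(X,D)$ is a reductive model $\bG$ on some $X_N$. We identify it with its pull-backs to the $X_{N'}$. Its \emph{weight} at a prime divisor $E$ is the corresponding rational point $x_{\bG}(E)\in\cB_E$. We write $\BT(\bG)$ for the model obtained from $\pi_*\bG$ by applying Lemma \ref{components} to each component of $D$.
\end{defi}

Thus $\BT(\bG)$ is the unique model on $X$ whose restriction to each $E$ is the parahoric model of $x_{\bG}(E)$. Weighted models can be pulled back to modifications, so $x_{\bG}(v)$ is defined for every divisorial valuation $v$ with a centre on $X$. By Lemma \ref{hartogs}, a weighted model with given weights exists if it exists on \'etale charts of some $X_N$.

\begin{lem}\label{localform}
Let $\bG$ be a weighted model. \'Etale locally on $X$, its pull-back to a Kummer chart is $G_0\times\widetilde V$, with $\mu$ acting on $G_0$ through a homomorphism $\rho:\mu\to\Aut(G_0)$.
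\end{lem}

\begin{proof}
Choose the chart so that all the $t_i$ vanish at a given closed point $p$. Then $p$ has one preimage $\tilde p$, and $\mu$ acts on $\bG_{\tilde p}\simeq G_0$. This defines $\rho$. Let $I$ be the connected component of $\Isom(G_0\times\widetilde V,\bG)$ through the resulting fixed point. It is smooth and, by \eqref{out}, affine over $\widetilde V$. Since $H^1(\mu,-)$ vanishes on $k$-vector spaces, the fixed point extends to an invariant section over the artinian fibre of $\widetilde V\to V$ at $p$. This is a point of the smooth $V$-scheme $(\Res_{\widetilde V/V}I)^\mu$, and an \'etale local section passes through it.
\end{proof}

When $\rho$ has image in a torus of $G_0^{\ad}$, the group scheme $\pi_*\bG$ is an invariant direct image of the kind used in \cite{BP1,BP2}. For general $G$ the other $\rho$ are needed (Remark \ref{nontoral}).

\section{A torsor on a quotient of the wonderful compactification}

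\subsection{The structure of $\bY$}\label{structure}
We recall the following from \cite{DP} and \cite[\S6.1]{BK}. Let $M$ be adjoint semisimple, with maximal torus $T$ and simple roots $\alpha_1,\dots,\alpha_r$. The variety $\bY$ is smooth and projective, and $\bY\setminus M$ is an snc divisor with components $B_1,\dots,B_r$.

The divisor $B_a=\sum a_jB_j$ is ample if and only if $\sum a_j\alpha_j$ is regular dominant. Such $a$ are the lattice points of a nonempty open cone contained in $\RR_{>0}^r$. We linearize $\cO(B_a)$ as a subsheaf of the function field.

The $(M\times M)$-translates of an open set $U^-\times U^+\times\Aa^r$ cover $\bY$. Here $U^\pm$ are opposite maximal unipotent subgroups, and $T\subset\Aa^r$ is embedded by the simple roots, up to a common sign.

For $I\subset\{1,\dots,r\}$ let $y_I\in\Aa^r$ have coordinates $0$ for $j\in I$ and $1$ otherwise. These points represent the orbits. The stabilizer of $y_I$ in $1\times M$ is $Z_I\ltimes U_I$, where $U_I$ is unipotent and $Z_I=\bigcap_{j\notin I}\ker\alpha_j\subset T$. For $j\in I$, the group $Z_I$ acts on the normal line to $B_j$ by $\alpha_j^{\pm1}$. Since $M$ is adjoint, these characters embed $Z_I$ in $\GG_m^I$. We conclude:
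\begin{equation}\label{logfree}
\parbox{0.82\textwidth}{if a nontrivial subtorus of $1\times M$ fixes $y\in\bY$, then it acts nontrivially on the fibre at $y$ of some $\cO(B_j)$.}
\end{equation}

\subsection{Proof of Theorem \ref{universal}}
The canonical section of $\cO(B_a)$ is invariant and does not vanish on $M$. So $M\subset\bY^{ss}$ for every ample $B_a$.

Let $T_H$ be a maximal torus of $H$. Only finitely many subtori $S\subset T_H$ occur as identity components of stabilizers of points of $\bY$, and each $\bY^S$ has finitely many connected components. On such a component, $S$ acts on $\cO(B_j)$ by a constant character $\chi_j$. If $S\neq1$, then $(\chi_1,\dots,\chi_r)\ne0$ by \eqref{logfree}. We call $a$ \emph{general} if
\[
\textstyle\sum_j a_j\chi_j\neq0
\]
for each of these finitely many tuples. This excludes finitely many proper linear subspaces.

Let $a$ be general, and suppose that $y$ is semistable but not stable. By the Hilbert--Mumford criterion \cite[Chapter 2]{GIT}, some nontrivial one-parameter subgroup $\lambda$ of $H$ has weight zero at $y$, and the limit $y_0$ of $y$ under $\lambda$ is semistable. After translating by $H$ we may assume that $\lambda$ lies in $T_H$. The identity component $S$ of the stabilizer of $y_0$ in $T_H$ is then nontrivial. Some invariant section of a power of $\cO(B_a)$ is nonzero at $y_0$, so $S$ acts trivially on the fibre. This says that $\sum a_j\chi_j=0$, a contradiction.

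Thus $\bY^s=\bY^{ss}$. The group $H$ acts properly on this smooth variety, with finite stabilizers and projective quotient. So $\cW$ is a smooth proper Deligne--Mumford stack. The left action of $M$ commutes with $H$ and preserves $\bY^s$. The required torsor is $\bY^s\to\cW$. \qed

\subsection{Extension of torsors}

\begin{thm}\label{torsors}
Let $H$ be a reductive group over $k$, possibly disconnected. Let $(X,D)$ be a pair, $U\subset X$ an open set containing $X\setminus D$, and $\cE$ an $H$-torsor on $X_N|_U$. There are a modification $(X',D')$, an isomorphism over $U$, and a multiple $N'$ of $N$, such that the pull-back of $\cE$ extends to an $H$-torsor on $X'_{N'}$.
\end{thm}

\begin{proof}
Choose a faithful representation $V$ of $H$ and put
\[
H\subset \mathrm{GL}(V)\subset M:=\mathrm{PGL}(V\oplus k).
\]
Extend the vector bundle $\cE\times^HV$ to a coherent sheaf on $X_N$. The Grassmannian of its locally free quotients of rank $\dim V$ is proper over $X_N$ and has a section over $U$. By Proposition \ref{sections} we may assume, after a modification, that this section extends. Then $\cE\times^HV$ extends to a vector bundle, so $\cE\times^HM$ extends to an $M$-torsor $\mathcal Q$ on $X_N$.

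Now put
\[
\cZ=[(\mathcal Q\times^M\bY^s)/H].
\]
\'Etale locally on $X_N$ this is the product with $\cW$, so it is a Deligne--Mumford stack proper over $X_N$. It carries the $H$-torsor $\mathcal Q\times^M\bY^s$, and it contains $\mathcal Q/H$ as an open substack. The reduction $\cE$ of $\mathcal Q$ is a section of $\mathcal Q/H$ over $U$, along which this $H$-torsor pulls back to $\cE$. A second application of Proposition \ref{sections} extends the section, and with it the torsor.
\end{proof}

\section{The parahoric case}

\subsection{Weighted models with prescribed weights}

\begin{thm}\label{weights}
Let $X$, $U$, $\cG_U$ and $D_i$ be as in Theorem \ref{main}, and let $x_i\in\cB_{D_i}$ be rational points. There are a map $f:X'\to X$ as in Theorem \ref{main}{\rm(1)} and a weighted model $\bG$ on $(X',X'\setminus U)$ which extends $\cG_U$ and has weight $x_i$ at $D_i$.
\end{thm}

\begin{proof}
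By \S\ref{parahoric}, for a suitable $N$ each $x_i$ gives a reductive model on the $N$-th root stack of $\spec\cO_{X,D_i}$. Spread these out and glue them to $\cG_U$. We obtain an open set $U_1\supset U$ containing the generic points of the $D_i$, such that $(U_1,U_1\setminus U)$ is a pair, and a weighted model $\bG_1$ on this pair. By (R) we may assume that $(X,X\setminus U)$ is a pair.

Choose a connected component of $\Isom(G_0,\bG_1)/G_0^{\ad}$. By \eqref{out} it is a torsor under its stabilizer $\Gamma\subset\mathrm{Out}(G_0)$, which is finite. Its inverse image $\cE\subset\Isom(G_0,\bG_1)$ is a torsor under the reductive group $H=G_0^{\ad}\rtimes\Gamma$, and $\bG_1=\cE\times^HG_0$. Apply Theorem \ref{torsors} over $U_1$, and twist $G_0$ by the extended torsor.
\end{proof}

\subsection{Moving a weight in its facet}
The next step needs no blow-up.

\begin{prop}\label{moving}
Let $\bG$ be a weighted model on $(X,D)$ and $E$ a component of $D$. Let $y\in\cB_E$ be a rational point in the closure of the facet of $x=x_{\bG}(E)$. There is a weighted model on $(X,D)$ which agrees with $\bG$ outside $E$ and has weight $y$ at $E$.
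\end{prop}

\begin{proof}
The question is local on charts, so we may assume that $\bG$ is as in Lemma \ref{localform}, that $E=\{t_1=0\}$, and that $\{z_1=0\}$ is irreducible. Let $K^{\sh}$ be the strict henselization of $F$ at $E$, and embed the function field of the chart in $L=K^{\sh}(z_1)$. Then $G_L=G_{0,L}$, and $x$ is the hyperspecial point of the constant model. A generator of $\mathrm{Gal}(L/K^{\sh})$ acts on $G_0$ by the automorphism $\theta=\rho(\zeta,1,\dots,1)$, where $\zeta$ generates $\mu_N$.

Let $S$ be a maximal torus of $(G_0^{\ad})^\theta$. Its centralizer $T$ is a $\theta$-stable maximal torus of $G_0^{\ad}$ \cite[\S\S7--8]{St}, and $S=(T^\theta)^\circ$. Hence $S$ is a maximal split torus of $G^{\ad}$ over $K^{\sh}$. Its apartment is the set of Galois fixed points in the apartment of $T_L$, namely $x+X_*(S)_\RR$.

An apartment containing $x$ contains the closed facet of $x$. So $y\in x+X_*(S)_\QQ$. Thus $y=\lambda(z_1^{1/q})\cdot x$ for some $q\geq1$ and some cocharacter $\lambda$ of $S$, which is defined over $k$. On the Kummer chart of order $qN$, conjugate the constant model by $\lambda(z_1^{1/q})$. The result is reductive, has weight $y$ along $z_1=0$, and is unchanged where $z_1\ne0$.
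\end{proof}

\begin{proof}[Proof of Theorem \ref{main} when the $\cP_i$ are parahoric]
Choose rational points $x_i$ with $\cP_i=\cP_{x_i}$, and apply Theorem \ref{weights}. By Proposition \ref{moving} we may move the weight at each exceptional divisor in turn to a vertex of its facet. Then $\cG=\BT(\bG)$ has all the stated properties.
\end{proof}

\begin{cor}
Let $\Lambda$ be a maximal order on $X$ in a central simple $F$-algebra $A$. There is a resolution $X'\to X$ carrying a \emph{locally free} maximal order in $A$ which agrees with $\Lambda$ at all prime divisors of $X$.
\end{cor}

\begin{proof}
Take $G=\mathrm{GL}_1(A)$. Its maximal parahoric models are the unit groups of the maximal orders. Apply the case just proved to the unit groups of the localizations of $\Lambda$. The sheaf $\Lie\cG\subset A$ is locally free, and it is a maximal order at each point of codimension one. Hence it is a maximal order.
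\end{proof}

\begin{rem}\label{threefold}
The modification cannot be omitted. Let $X=\Aa^3$, $U=\GG_m^3$ and $\cG_U=\mathrm{PGL}_2$. Choose three distinct Borel subalgebras $\mathfrak b_i\subset\mathfrak g$, with nilradicals $\mathfrak n_i$. Along $t_i=0$ take the hyperspecial model whose Lie algebra is spanned by $t_i^{-1}\mathfrak n_i+\mathfrak b_i+t_i\mathfrak g$.

Suppose that a smooth group scheme on $X$ had these restrictions. Its Lie algebra would be the intersection of the three lattices with $\mathfrak g[t_1^{\pm1},t_2^{\pm1},t_3^{\pm1}]$. This module is $\ZZ^3$-graded. Being projective, it would have a homogeneous basis. We would get a basis of $\mathfrak g$ such that each $\mathfrak n_i$ and each $\mathfrak b_i$ is spanned by basis vectors. The basis must then consist of generators of $\mathfrak n_1,\mathfrak n_2,\mathfrak n_3$. But $\mathfrak b_1$ contains only one nilpotent line. This is Klyachko's obstruction for toric bundles \cite{Kl}.

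If $(X,X\setminus U)$ is a pair of dimension two, Theorem \ref{weights} holds with $X'=X$, by the argument of \cite[\S6]{CTS}. Indeed $\cE\times^HV$ extends to a reflexive, hence locally free, sheaf on $X_N$, and the reduction to $H$ extends because $\mathrm{GL}(V)/H$ is affine.
\end{rem}

\begin{rem}\label{nontoral}
If $\rho$ in Lemma \ref{localform} has image in a torus, then $G$ splits over the function field of the \'etale neighbourhood, by Hilbert's Theorem 90. The projective unit group of the quaternion algebra $(t_1,t_2)$ does not split over $k(\!(t_1)\!)(\!(t_2)\!)$. So any weighted model of this group on a proper variety has a non-toral $\rho$ at the centre of the corresponding rank two valuation.
\end{rem}

\section{The case of arbitrary depth}

\subsection{N\'eron blow-ups}
Let $\cG$ be a smooth affine group scheme on a smooth variety, $D$ a smooth divisor, and $Q\subset\cG|_D$ a closed subgroup flat over $D$. By Cartier's theorem $Q$ is smooth over $D$. The N\'eron blow-up of $Q$ is a smooth affine group scheme mapping to $\cG$, isomorphically outside $D$. Its formation commutes with flat base change \cite[Theorem 3.2]{MRR}. Over a discrete valuation ring, any homomorphism between two models which is the identity on generic fibres is a finite composite of N\'eron blow-ups \cite[Theorem 1.4]{WW}.

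In this section a \emph{datum} $(S,D,\bG,\cP)$ consists of
\begin{itemize}
\item a smooth variety $S$ and a smooth prime divisor $D$, with generic point $\eta$;
\item a smooth affine group scheme $\bG$ on $S$;
\item a smooth affine group scheme $\cP$ over $\cO_\eta$, with a homomorphism $\cP\to\bG_{\cO_\eta}$ which is an isomorphism on generic fibres.
\end{itemize}
Let $S'\to S$ be a dominant map from a smooth variety, and $D'\subset S'$ a smooth prime divisor whose generic point $\eta'$ maps to $\eta$. We then have the \emph{pull-back} datum $(S',D',\bG_{S'},\cP_{\cO_{\eta'}})$.

We want a group scheme which is $\cP$ at $\eta$ and $\bG$ outside $D$. Such a group scheme does not pull back to a solution for $(S',D')$, since the pull-back differs from $\bG$ along the whole inverse image of $D$. We therefore use a stronger condition.

\subsection{Persistent data}
Let $S_0\subset S$ be an open set meeting $D$ on which $D$ has an equation $z$. Put
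\[
\widetilde S_0=\spec_{S_0}\cO_{S_0}[e,u]/(z-eu).
\]
This is a smooth variety, and the divisor $\{u=0\}$ is $(D\cap S_0)\times\Aa^1$. One should think of $e$ as the equation of a future exceptional divisor, and of $u$ as that of the strict transform of $D$.

\begin{defi}
A datum is \emph{persistent} if $D$ is covered by open sets $S_0$ as above such that $\widetilde S_0$ carries a smooth affine group scheme $\widetilde\cG$ with a homomorphism to $\bG$ which
\begin{enumerate}
\item is an isomorphism where $u\neq0$;
\item is the base change of $\cP\to\bG$ over $\spec\cO_\eta[e,e^{-1}]$.
\end{enumerate}
\end{defi}

\begin{lem}\label{persistent}
Let $(S,D,\bG,\cP)$ be persistent.
\begin{enumerate}
\item Every pull-back of the datum is persistent.
\item There is a smooth affine group scheme on $S$ which is $\cP$ at $\eta$ and $\bG$ outside $D$.
\end{enumerate}
\end{lem}

\begin{proof}
Near a point of $D'$, let $w$ be an equation of $D'$ and write $z=\varphi w^n$, where $\varphi$ is a unit at $\eta'$. If $w=e'u'$, the formulas
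\begin{equation}\label{substitution}
e=\varphi\,e'^{\,n},\qquad u=u'^{\,n}
\end{equation}
define a map $\widetilde S'_0\to\widetilde S_0$. It sends $\{u'\ne0\}$ into $\{u\ne0\}$, and $\spec\cO_{\eta'}[e',e'^{-1}]$ into $\spec\cO_\eta[e,e^{-1}]$. The pull-back of $\widetilde\cG$ proves (1). For (2), restrict $\widetilde\cG$ to the section $e=1$, $u=z$, and glue by Lemma \ref{hartogs}.
\end{proof}

\begin{prop}\label{flatten}
For every datum there is an ideal $J\subset\cO_S$, whose zero set is a proper closed subset of $D$, such that every pull-back in which $J$ becomes invertible is persistent.
\end{prop}

\begin{proof}
We construct one proper birational map $S'\to S$, an isomorphism outside a proper closed subset of $D$, such that $S'$ and the strict transform $D'$ are smooth and the pull-back is persistent. This suffices by (B) and Lemma \ref{persistent}(1).

Write $\cP\to\bG_{\cO_\eta}$ as a composite of $r$ N\'eron blow-ups, and use induction on $r$. For $r=0$ take $\widetilde\cG=\bG$. Otherwise $\cP$ is the N\'eron blow-up of a closed subgroup $Q$ of the special fibre of a group scheme $\cP^-$. By induction we may assume that $(S,D,\bG,\cP^-)$ is persistent. Cover $D$ by finitely many affine open sets $S_0$ carrying the corresponding group schemes $\widetilde\cG$.

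\emph{The choice of $S'$.} Fix one $S_0$ and write $D\cap S_0=\spec C$. Let $\widetilde Q$ be the schematic closure of $Q\times\GG_m$ in the restriction of $\widetilde\cG$ to $\{u=0\}=\spec C[e]$. It is flat over the Dedekind ring $k(\eta)[e]$. Hence it is flat over $D^\circ\times\Aa^1$ for some dense open $D^\circ\subset\spec C$. By (F) there is an ideal $I\subset C[e]$, with $I\cdot k(\eta)[e]=(1)$, whose blow-up flattens $\widetilde Q$. Put
\[
I_0=\{h(0):h\in I\}\subset C,
\]
and choose a nonzero $c\in I\cap C$. Note that $c\in I_0$.

Consider the inverse images in $\cO(S_0)$ of the two ideals $I_0$ and $(c)$. The second is $(z,\tilde c)$, where $\tilde c$ lifts $c$. Extend both to $S$ by taking closures of their zero schemes. Do this for every $S_0$, blow up the product of all these ideals, and resolve by (R). This gives $S'$.

\emph{The ideal $I$ becomes invertible.} Work near a point of $D'$ lying over $S_0$. Write $z=\varphi w$, where $w$ is an equation of $D'$. Since $(z,\tilde c)$ is invertible, one of $z$ and $\tilde c$ divides the other in the local ring. The prime element $w$ divides $z$ but not $\tilde c$. So $\tilde c$ divides $\varphi w$, and therefore $\tilde c$ divides $\varphi$.

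The map \eqref{substitution} restricts to a map $D'\times\Aa^1\to\spec C[e]$ given by $e=\varphi e'$. On $D'\times\Aa^1$ the function $e$ is a multiple of $c$. It therefore lies both in the ideal generated by $I$ and in the ideal generated by $I_0$. Since $h\equiv h(0)\pmod e$ for $h\in I$, these two ideals coincide. The second is invertible by the choice of $S'$, and so is the first.

\emph{The next N\'eron blow-up.} Let $\widetilde\cG'$ be the pull-back of $\widetilde\cG$ under \eqref{substitution}. We have shown that $D'\times\Aa^1\to\spec C[e]$ factors through the blow-up of $I$. Pulling back the strict transform of $\widetilde Q$, we get a closed subscheme
\[
Q'\subset\widetilde\cG'|_{D'\times\Aa^1}
\]
which is flat over $D'\times\Aa^1$ and equals $Q\times\GG_m$ over $\eta\times\GG_m$. It is a subgroup, because it is flat over an integral base and its generic fibre is a subgroup.

The N\'eron blow-up of $Q'$ along $\{u'=0\}$ is smooth and affine, and it is $\bG$ where $u'\neq0$. Over $\cO_\eta[e',e'^{-1}]$ we have $(u')=(z)$, so there it is the base change of $\cP$. Thus the pull-back of $(S,D,\bG,\cP)$ to $S'$ is persistent.
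\end{proof}

\subsection{Proof of Theorem \ref{main}}
Use the notation of \S\ref{parahoric} at $D_i$. The group $\cP_i(\cO^{\sh})$ is bounded and is normalized by $\mathrm{Gal}(K^{\sh}/K)$. Their semidirect product has bounded orbits in the building over $K^{\sh}$. By the Bruhat--Tits fixed point theorem it stabilizes a facet, and so it fixes the barycentre $x_i$ of that facet. Thus $x_i$ is a rational point of $\cB_{D_i}$, and there is a homomorphism $\cP_i\to\cG^1_{x_i}$.

Apply Theorem \ref{weights} to the $x_i$. Then blow up the pairwise intersections of the strict transforms of the $D_i$. We may now assume that $(X,X\setminus U)$ is a pair, that the $D_i$ are disjoint, and that $\bG$ is a reductive model on $X_N$ which extends $\cG_U$ and has weight $x_i$ at $D_i$. Let $\mathcal D_i\subset X_N$ be the reduced inverse image of $D_i$. At the generic point of $D_i$ we have $\pi_*\bG=\cG^1_{x_i}$. By adjunction we obtain a homomorphism $\pi^*\cP_i\to\bG$ at the generic point of $\mathcal D_i$.

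Cover $\bigcup\mathcal D_i$ by finitely many irreducible open subsets $S_a$ of Kummer charts, in each of which its inverse image is a prime divisor. Each $S_a$ carries a datum. Let $J_a$ be the ideal given by Proposition \ref{flatten}. Extend $J_a$ to the Kummer chart by closure, multiply its translates under $\mu$, and extend the resulting ideal to $X_N$ by closure. Let $J$ be the product over all $a$. Its zero set is nowhere dense in $\bigcup\mathcal D_i$.

Apply Proposition \ref{sections} to the blow-up of $J$. We get a modification $X'\to X$, an isomorphism outside the zero set of $J$, such that $J$ is invertible on $X'_{N'}$. A factor of an invertible ideal on an integral scheme is invertible. So $J_a$ is invertible on every connected \'etale chart of $X'_{N'}\times_{X_N}S_a$.

By Proposition \ref{flatten} and Lemma \ref{persistent}(2), these charts locally carry a model which is the pull-back of $\cP_i$ at the strict transform of $D_i$ and is $\bG$ outside it. The strict transforms are disjoint. By Lemma \ref{hartogs} the local models glue with $\bG$ to a model $\mathbf P$ on $X'_{N'}$.

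The model $\pi_*\mathbf P$ on $X'$ restricts to $\cG_U$ on $U$ and to $\pi_*\pi^*\cP_i=\cP_i$ at $D_i$. At any other component $E$ of $X'\setminus U$ it is $\cG^1_x$, with $x=x_{\bG}(E)$. Applying Lemma \ref{components} to these components gives $\cG$. \qed

\section{An analogue of the building}

\subsection{Geodesics between weighted models}
For points $x,y$ of a building and $s\in[0,1]$, let $(1-s)x+sy$ be the corresponding point of the geodesic from $x$ to $y$.

\begin{thm}\label{geodesic}
Let $\bG_0,\bG_1$ be weighted models of $G$ on $(X,D)$ which agree on $X\setminus D$. There is a modification $(X',D')$, an isomorphism outside a subset of codimension two in $X$, with the following property. Let $E_1,\dots,E_n$ be the components of $D'$. For every $s\in([0,1]\cap\QQ)^n$ there is a weighted model $\bG_s$ on $(X',D')$ which agrees with $\bG_0$ on $X'\setminus D'$ and satisfies
\[
x_{\bG_s}(E_i)=(1-s_i)\,x_{\bG_0}(E_i)+s_i\,x_{\bG_1}(E_i).
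\]
If all the $s_i$ are equal, this formula holds at every divisorial valuation with a centre on $X$.
\end{thm}

\begin{proof}
Take both models on the same $X_N$. The identity of $G$ is a section $\sigma$ of $\Isom(\bG_0,\bG_1)$ over $X\setminus D$. By \eqref{out} its image in $\Isom(\bG_0,\bG_1)/\bG_0^{\ad}$ extends to a section over $X_N$. Let $I$ be the inverse image of that section.

\'Etale locally $I$ is $G_0^{\ad}$. The transition maps are $g\mapsto agb^{-1}$, where $a,b\in\Aut(G_0)$ have the same outer class. They extend to the wonderful compactification $\bY$ of $G_0^{\ad}$. We obtain a proper representable morphism $\overline I\to X_N$ with fibre $\bY$. By the valuative criterion, $\sigma$ extends to a section of $\overline I$ outside codimension two. By Proposition \ref{sections} it extends over some $X'_{N'}$.

Work on a small \'etale chart $S$ of $X'_{N'}$, where $z_i$ is an equation of the reduced inverse image of $E_i$. Identify $\bG_0$ with the constant model. Then $\bG_1$ is its conjugate by a map $g:S\to\bY$ which takes values in $G_0^{\ad}$ where $\prod z_i\neq0$. By the local structure of $\bY$ in \S\ref{structure}, we can write
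\[
g=g_1\,\tau\,g_2,\qquad g_1,g_2\in G_0^{\ad}(S),\qquad \tau:S\to\Aa^r.
\]
The coordinates of $\tau$ are units times monomials in the $z_i$. Absorbing $g_1$, $g_2$ and the units into the trivializations, we get
\[
g=\prod_i\lambda_i(z_i)
\]
for cocharacters $\lambda_i$ of a single maximal torus $T$.

Let $q$ be a common denominator of the $s_i$. On $S[z_1^{1/q},\dots,z_n^{1/q}]$ define $\bG_s$ to be the conjugate of the constant model by $\prod_i\lambda_i(z_i^{s_i})$. Along $z_i=0$, the weights of $\bG_0$, $\bG_s$ and $\bG_1$ lie in the apartment of $T$, at $0$, $s_i\lambda_i$ and $\lambda_i$ up to a common scalar. So $\bG_s$ has the stated weights, and these do not depend on the chart. By Lemma \ref{hartogs} the local models glue on $X'_{qN'}$.

Suppose finally that all $s_i$ equal $s_0$. Lift a divisorial valuation $v$ to a chart, and put $\lambda=\sum v(z_i)\lambda_i$. The three weights at $v$ are then $0$, $s_0\lambda$ and $\lambda$, again up to a common scalar.
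\end{proof}

\subsection{Proof of Theorem \ref{gallery}}
Apply Theorem \ref{weights} to $\cG_0$ and to $\cG_1$, choosing rational points in the relevant facets. Pull the two weighted models back to a common proper pair $(X,D)$, with $D$ so large that they agree outside $D$. Let $\bG_s$ be the family of Theorem \ref{geodesic}.

Move $s$ from $(0,\dots,0)$ to $(1,\dots,1)$, one coordinate at a time. A geodesic with rational end points changes facet at finitely many parameters, all rational. Stop at each of them, and at one rational parameter in each of the open intervals between them. For two consecutive stops, either the facets are equal or one lies in the closure of the other. After repetitions are removed, the models $\BT(\bG_s)$ form the required sequence. The homomorphisms between consecutive terms exist by Lemma \ref{hartogs}. \qed

\begin{cor}\label{building}
Let $v$ run over the divisorial valuations of $F/k$. Let $\mathfrak B(G)\subset\prod_v\cB_v$ be the set of families $(x_{\bG}(v))_v$, where $\bG$ is a weighted model on some proper pair.
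\begin{enumerate}
\item Given finitely many distinct $v_i$ and rational points $x_i\in\cB_{v_i}$, some $x\in\mathfrak B(G)$ has $x(v_i)=x_i$ for all $i$.
\item If $x,y\in\mathfrak B(G)$ and $s\in[0,1]\cap\QQ$, then $(1-s)x+sy\in\mathfrak B(G)$.
\item Two weighted models give the same family if and only if they coincide after pull-back to a common pair.
\end{enumerate}
\end{cor}

\begin{proof}
For (1), choose a normal proper variety on which the $v_i$ are prime divisors, and apply Theorem \ref{weights} with $U$ disjoint from them. Part (2) is the last assertion of Theorem \ref{geodesic}. Part (3) is Lemma \ref{hartogs}.
\end{proof}

\section{Appendix on sections over root stacks}

The following combination of standard arguments was used several times above. Compare \cite[Lemma 2.4.1]{AV}.

\begin{prop}\label{sections}
Let $(X,D)$ be a pair and $U\subset X$ an open set containing $X\setminus D$. Let $\cZ\to X_N$ be a proper morphism of Deligne--Mumford stacks, with a section $\sigma$ over $X_N|_U$. There are a modification $(X',D')$, an isomorphism over $U$, and a multiple $N'$ of $N$, such that the pull-back of $\sigma$ extends to an $X_N$-morphism $X'_{N'}\to\cZ$.
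\end{prop}

\begin{proof}
We first note a uniqueness property. Consider two morphisms from a normal stack to a separated Deligne--Mumford stack. Their $\Isom$ space is finite over the source. So an isomorphism between them on a dense open set extends uniquely.

Let $Z$ be the coarse space of $\cZ$. It is proper over $X$, and $\sigma$ induces a section $U\to Z$. Apply (B) to the closure of this section, and then apply (R). We get a modification $(X',D')$, an isomorphism over $U$, on which the section extends to a morphism $X'\to Z$. Let $N'$ be a multiple of $N$ and of the orders of all stabilizers of $\cZ$.

We claim that $X'\setminus D'\to\cZ$ extends to $X'_{N'}$. By uniqueness, it is enough to extend it on Kummer charts, \'etale locally on $X'$ and $Z$. By \cite[Lemma 2.2.3]{AV} we may assume that $\cZ=[W/A]$, where $A$ is a stabilizer group and $W\to Z$ is finite. Our morphism is then an $A$-torsor over $X'\setminus D'$ with an equivariant map to $W$.

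Pull the torsor back to a Kummer chart of order $N'$. By Abhyankar's lemma and purity of the branch locus, it extends to an $A$-torsor $P$ over the whole chart. The map to $W$ is a section, over a dense open set, of the finite morphism $P\times_ZW\to P$. It extends because $P$ is normal, and the extension is equivariant by density. This proves the claim.

Finally, uniqueness shows that the extension lies over $X_N$ and agrees with $\sigma$ over all of $U$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AV} D. Abramovich and A. Vistoli, Compactifying the space of stable maps, \emph{J. Amer. Math. Soc.} 15 (2002), 27--75.
\bibitem{BP1} V. Balaji and Y. Pandey, On a ``Wonderful'' Bruhat--Tits group scheme, arXiv:2101.09212.
\bibitem{BP2} V. Balaji and Y. Pandey, On Bruhat--Tits theory over a higher dimensional base, arXiv:2203.09431.
\bibitem{BP3} V. Balaji and Y. Pandey, Bruhat--Tits group schemes over higher dimensional base-II, arXiv:2603.05106.
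\bibitem{BS} V. Balaji and C. S. Seshadri, Moduli of parahoric $\mathcal G$-torsors on a compact Riemann surface, \emph{J. Algebraic Geom.} 24 (2015), 1--49.
\bibitem{BIS} D. Bejleri, G. Inchiostro and M. Satriano, Root stack valuative criterion for good moduli spaces, preprint, 2025.
\bibitem{BLR} S. Bosch, W. L\"utkebohmert and M. Raynaud, \emph{N\'eron Models}, Springer, 1990.
\bibitem{BK} M. Brion and S. Kumar, \emph{Frobenius Splitting Methods in Geometry and Representation Theory}, Birkh\"auser, 2005.
\bibitem{BT} F. Bruhat and J. Tits, Groupes r\'eductifs sur un corps local II, \emph{Publ. Math. IH\'ES} 60 (1984), 5--184.
\bibitem{CGR} V. Chernousov, P. Gille and Z. Reichstein, Resolving $G$-torsors by abelian base extensions, \emph{J. Algebra} 296 (2006), 561--581.
\bibitem{CTS} J.-L. Colliot-Th\'el\`ene and J.-J. Sansuc, Fibr\'es quadratiques et composantes connexes r\'eelles, \emph{Math. Ann.} 244 (1979), 105--134.
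\bibitem{DP} C. De Concini and C. Procesi, Complete symmetric varieties, in \emph{Invariant Theory}, Lecture Notes in Math. 996, Springer, 1983, 1--44.
\bibitem{SGA3} M. Demazure and A. Grothendieck, \emph{Sch\'emas en groupes} (SGA 3), Lecture Notes in Math. 151--153, Springer, 1970.
\bibitem{Ed} B. Edixhoven, N\'eron models and tame ramification, \emph{Compositio Math.} 81 (1992), 291--306.
\bibitem{KP} T. Kaletha and G. Prasad, \emph{Bruhat--Tits Theory: A New Approach}, Cambridge University Press, 2023.
\bibitem{Kl} A. Klyachko, Equivariant bundles on toral varieties, \emph{Math. USSR-Izv.} 35 (1990), 337--375.
\bibitem{Ko} J. Koll\'ar, \emph{Singularities of the Minimal Model Program}, Cambridge University Press, 2013.
\bibitem{KT} A. Kresch and Yu. Tschinkel, Models of Brauer--Severi surface bundles, \emph{Mosc. Math. J.} 19 (2019), 549--595.
\bibitem{MRR} A. Mayeux, T. Richarz and M. Romagny, N\'eron blowups and low-degree cohomological applications, arXiv:2001.03597.
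\bibitem{GIT} D. Mumford, J. Fogarty and F. Kirwan, \emph{Geometric Invariant Theory}, third edition, Springer, 1994.
\bibitem{PR} G. Pappas and M. Rapoport, On tamely ramified $\mathcal G$-bundles on curves, \emph{Algebr. Geom.} 11 (2024).
\bibitem{PZ} G. Pappas and X. Zhu, Local models of Shimura varieties and a conjecture of Kottwitz, \emph{Invent. Math.} 194 (2013), 147--254.
\bibitem{RG} M. Raynaud and L. Gruson, Crit\`eres de platitude et de projectivit\'e, \emph{Invent. Math.} 13 (1971), 1--89.
\bibitem{Re} N. Ressayre, Quotients of group completions by spherical subgroups, \emph{J. Algebra} 265 (2003), 1--44.
\bibitem{St} R. Steinberg, \emph{Endomorphisms of Linear Algebraic Groups}, Mem. Amer. Math. Soc. 80, 1968.
\bibitem{WW} W. Waterhouse and B. Weisfeiler, One-dimensional affine group schemes, \emph{J. Algebra} 66 (1980), 550--568.
\end{thebibliography}

\end{document}
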